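\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}

\title[Multiplicities in the cohomology of symmetric real varieties]
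{On the cohomology modules of symmetric real varieties: a short proof of the bounds on ranks and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Basu and Riener proved that the Specht modules in the cohomology of a real variety defined by symmetric polynomials of bounded degree have bounded rank and polynomially bounded multiplicity. We give a short proof of their theorem, with explicit constants, for products of symmetric groups acting on blocks of variables over any real closed field. We approximate the zero set of a non-negative polynomial $P$ by a sublevel set of $h+sP$, where the critical points of $h$ form a grid of roots of unity. A covering space argument shows that for all but finitely many $s$ the critical points of $h+sP$ are non-degenerate and are permuted exactly as the grid is. This one observation replaces the degree principle, the non-degeneracy theorem and the count of critical points in the original proof.
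\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A finite group that acts on a real variety also acts on its cohomology, and one may ask which irreducible representations occur there, and how often. We study this question for varieties defined by symmetric polynomials of small degree in many variables. Below, $\R$ is a real closed field, $\RR$ and $\CC$ are the usual real and complex numbers, and $\F$ is a field of characteristic $0$.

\subsection{History and motivation}
By the work of Ole{\u\i}nik and Petrovski{\u\i} \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor64}, the Betti numbers of a variety defined in $\R^k$ by equations of degree $d$ add up to at most $(O(d))^k$. Symmetric equations can still produce exponential growth in $k$. Basu and Riener \cite{BR} showed that in the symmetric case this growth comes entirely from the dimensions of the irreducible representations. For fixed $d$, only polynomially many of these occur, and each has polynomially bounded multiplicity. Our purpose is to give a simpler proof of this result, \cite[Theorem 4]{BR}.

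\subsection{Summary of the contributions}
\begin{enumerate}[1.]
\item
We prove the theorem of Basu and Riener in its full generality (Theorem~\ref{thm:main}). The central step is Lemma~\ref{lem:critical}, which identifies the set of complex critical points of a suitable Morse function together with its group action. The facts that we quote are textbook ones, and none is taken from \cite{BR} or its companion papers.
\item
The argument applies to every group of permutations of the coordinates (Theorem~\ref{thm:structure}). Symmetric groups enter only in the final count.
\item
For a non-negative polynomial of total degree $d\ge 2$, the bound on the rank improves from $(2d)^m$ to $(d-1)^m$ at no extra cost (Remark~\ref{rem:sharper}).
\end{enumerate}

\subsection{Basic notation and definitions}

\begin{notation}[Blocks of variables]
Fix positive integers $k_1,\ldots,k_\ell$ and $m_1,\ldots,m_\ell$, and put $K=\sum_i k_im_i$. The \emph{block} $\X^{(i)}$ is a $k_i\times m_i$ matrix of variables. The $i$-th factor of $\Sym_\kk=\Sym_{k_1}\times\cdots\times\Sym_{k_\ell}$ permutes the rows of $\X^{(i)}$, and a polynomial is \emph{symmetric} if $\Sym_\kk$ fixes it. We write $\ZZ(\mathcal P,\R^K)$ for the set of common zeros of a set $\mathcal P$ of polynomials.
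\end{notation}

\begin{notation}[Ranks and multiplicities]
For a partition $\mu\vdash k$, let $\mathbb S^\mu$ be the corresponding Specht module of $\Sym_k$, and let $\rank(\mu)$ be the number of diagonal boxes of its Young diagram. For $\bmu=(\mu^{(1)},\ldots,\mu^{(\ell)})$ with $\mu^{(i)}\vdash k_i$, let $m_{\bmu}(V,\F)$ be the multiplicity of $\mathbb S^{\mu^{(1)}}\boxtimes\cdots\boxtimes\mathbb S^{\mu^{(\ell)}}$ in $\HH^*(V,\F)=\bigoplus_p\HH^p(V,\F)$.
\end{notation}

\begin{notation}[Comparing modules]
For finite-dimensional representations of a finite group in characteristic $0$, we write $M\le M'$ if $M$ is isomorphic to a submodule of $M'$. By Maschke's theorem it is equivalent that $M$ be a quotient of $M'$, and an exact sequence $M'\to M\to M''$ gives $M\le M'\oplus M''$.
\end{notation}

\subsection{Basic example}

\begin{example}[Grids]
\label{eg:grid}
Take a single $k\times m$ block, and let
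\[
P=\sum_{r=1}^k\sum_{a=1}^m\prod_{t=1}^n(X_{r,a}-t)^2 .
\]
The zeros of $P$ form a grid. Read row by row, they are the words of length $k$ in an alphabet of $n^m$ letters. Their number is exponential in $k$. However, they fall into polynomially many orbits, and the stabilizer of a word is a product of at most $n^m$ symmetric groups. Each orbit contributes to the cohomology the module induced from the trivial character of its stabilizer. We shall see that the cohomology of every symmetric variety is bounded by that of a grid, once sign characters are allowed as well.
\end{example}

\subsection{Prior work}
The plan of combining Morse theory with Pieri's rule is due to Basu and Riener \cite{BR}, and we keep it. They deform a bounded variety to a hypersurface over a field of Puiseux series, and study a linear function on the region that it bounds. Two results of \cite{BR-adv} control the critical points. The first gives non-degeneracy, under arithmetic conditions on the degree of the deformation. The second, a form of the degree principle of \cite{Timofte,Riener}, limits the number of distinct coordinates, and has to be extended to blocks. The critical points must then be counted, and unbounded varieties need a separate Mayer--Vietoris argument. Here Lemmas~\ref{lem:sublevel} and~\ref{lem:critical} take the place of all these steps.

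For $\ell=m_1=1$, later papers use other methods to sharpen the bound for the trivial representation \cite{BR-sel}, and to restrict the partitions that occur in each cohomological degree \cite{BR-van}. We know of no second proof of the bound on all multiplicities.

The ideas that we use have antecedents. Thickening a variety to a compact sublevel set goes back to Milnor \cite{Milnor64}. Deforming a polynomial system to one solved by roots of unity is the total degree homotopy of numerical algebraic geometry \cite{SW}. Lemma~\ref{lem:critical} is an elementary instance of equivariant conservation of number. For this principle see Wall \cite{Wall} and Roberts \cite{Roberts} in the case of isolated singularities, and Brazelton \cite{Brazelton} for a general global form. Lemma~\ref{lem:morse} is a standard equivariant Morse inequality (compare \cite{Wasserman,Lu}). Lemma~\ref{lem:pieri} is a version of the estimate in \cite[\S 3.6]{BR}, and is closely related to the hook theorem of Berele and Regev \cite{BeRe}. Power sums serve as new coordinates in \cite{Riener,BR-sel}, as they do in \S\ref{subsec:proof-main}.

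\medskip
Section~\ref{sec:results} contains the statements, \S\ref{sec:prelim} the lemmas, and \S\ref{sec:proofs} the proofs of the theorems. Two questions are raised in \S\ref{sec:conclusion}.

\section{Main Results}
\label{sec:results}

\subsection{Products of symmetric groups}

\begin{theorem}
\label{thm:main}
Let $1\le d\le e$ be integers. Let $\mathcal P\subset\R[\X^{(1)},\ldots,\X^{(\ell)}]$ be a finite set of symmetric polynomials, of degree at most $d$ in each block and of total degree at most $e$. Put $V=\ZZ(\mathcal P,\R^K)$ and $n_i=(2d)^{m_i}$. If $m_{\bmu}(V,\F)>0$, then:
\begin{enumerate}[1.]
\item $\rank(\mu^{(i)})\le n_i$ for $1\le i\le \ell$;
\item the multiplicity satisfies
\begin{equation}
\label{eqn:main}
m_{\bmu}(V,\F)\le\prod_{i=1}^\ell\left(\sum_{j=1}^{n_i}k_i^{j^2}\binom{k_i-1}{j-1}(4e)^{m_ij}\right)
\le\prod_{i=1}^\ell k_i^{2n_i^2}(8e)^{m_in_i}.
\end{equation}
\end{enumerate}
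\end{theorem}

One can always take $e=\ell d$, and one can take $e=d$ when $d$ bounds the total degree. The case of a single non-negative polynomial is \cite[Theorem 4]{BR}.

\begin{remark}[The two degrees]
The bound in \cite{BR} has $O(d)$ in place of $4e$ and $8e$. In its statement $d$ bounds the degree in each block, while in its proof \cite[\S 4.1]{BR} $d$ bounds the total degree. Theorem~\ref{thm:main} covers both readings. Under the first, the constant in $O(d)$ necessarily depends on $\ell$. Indeed, let all $k_i=m_i=1$. The polynomial $\sum_{t=1}^\ell\prod_{i=1}^\ell(X_i-t)^2$ has degree $2$ in each variable, and its zeros are the $\ell!$ permutations of $(1,\ldots,\ell)$. An absolute constant would bound their number by $(O(1))^\ell$.
\end{remark}

\begin{remark}[Complex varieties]
Taking real and imaginary parts preserves symmetry and the degree bounds. Hence Theorem~\ref{thm:main} also holds for affine varieties over $\R[\sqrt{-1}]$, with $2m_i$ in place of $m_i$.
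\end{remark}

\subsection{Arbitrary permutation groups}
Theorem~\ref{thm:main} will follow from a comparison of the variety with a grid.

\begin{definition}[Admissible polynomials and the grid]
\label{def:admissible}
Let $G$ be a group of permutations of the variables $X_1,\ldots,X_K$, and let $D_1,\ldots,D_K$ be positive even integers, constant on the orbits of $G$. Give $X_a$ the \emph{weight} $1/D_a$. The weight of a polynomial is the maximum of $\sum_a\alpha_a/D_a$ over its monomials $X^\alpha$. A polynomial $P\in\R[X_1,\ldots,X_K]$ is \emph{admissible} if it is $G$-invariant, non-negative on $\R^K$, and of weight at most $1$. The \emph{grid} is the finite $G$-set
\[
\Omega=\{\omega\in\CC^K\mid \omega_a^{D_a-1}=1\text{ for all }a\}.
\]
\end{definition}

If all $D_a$ equal $D$, the condition on the weight just says that $\deg P\le D$. Unequal weights are needed only for the case $e>d$ of Theorem~\ref{thm:main}.

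\begin{theorem}
\label{thm:structure}
Let $P$ be admissible and $V=\ZZ(P,\R^K)$. Let $\omega$ run through representatives of the orbits of $G$ in $\Omega$, and let $G_\omega$ be the stabilizer of $\omega$. There are characters $\chi_\omega:G_\omega\to\{\pm1\}$ such that
\[
\HH^*(V,\F)\le\bigoplus_{\omega\in\Omega/G}\Ind_{G_\omega}^G\chi_\omega .
\]
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

In this section $P$ is admissible, $V$ is its zero set, and homology has rational coefficients. We use the $G$-invariant polynomials
\[
h=\sum_{a=1}^K\left(\frac{X_a^{D_a}}{D_a}-X_a\right),\qquad f_s=h+sP .
\]
The grid $\Omega$ is the set of complex critical points of $h$.

\subsection{Transfer to the real numbers}

\begin{lemma}
\label{lem:transfer}
There is an admissible polynomial $P_0$ over $\RR$ such that $\HH_*(V)$ and $\HH_*(\ZZ(P_0,\RR^K))$ are isomorphic $G$-modules.
\end{lemma}

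\begin{proof}
The admissible polynomials form a semi-algebraic set defined over $\Q$. By Hardt's triviality theorem \cite[Chapter 5]{BPR}, this set is a finite union of cells, defined over the real algebraic numbers, over each of which the family of zero sets is semi-algebraically a product. Let $T$ be the cell containing $P$, and choose $P_0\in T$ with real algebraic coefficients. Since $T$ is contractible, the inclusions of $V$ and of $\ZZ(P_0,\R^K)$ as fibers of $\{(Q,x)\in T\times\R^K\mid Q(x)=0\}$ induce isomorphisms in homology. These inclusions are equivariant, whether or not the trivialization is. Finally, homology is naturally invariant under extension of real closed fields \cite[Chapter 6]{BPR}, so the zero sets of $P_0$ over $\R$ and over $\RR$ give the same $G$-module.
\end{proof}

For the rest of this section we assume that $\R=\RR$.

\subsection{Approximation by a sublevel set}
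Since the $D_a$ are even, $h$ has compact sublevel sets in $\RR^K$. So does $f_s$ for $s\ge0$, because $f_s\ge h$.

\begin{lemma}
\label{lem:sublevel}
There is $c\in\RR$ such that $\HH_*(V)\le\HH_*(\{f_s\le c\})$ for all large real $s$.
\end{lemma}

\begin{proof}
As $\HH_*(V)$ is finite-dimensional, we can choose $c$ so that $A=V\cap\{h\le c\}$ carries cycles spanning it. Then $\HH_*(A)\to\HH_*(V)$ is surjective. The compact semi-algebraic set $A$ is triangulable, hence a retract of an open neighborhood in $\RR^K$. The compact sets $\{f_s\le c\}$ decrease to $A$ as $s\to\infty$, so for large $s$ they lie in this neighborhood. Then $\HH_*(A)\to\HH_*(\{f_s\le c\})$ is injective. Both maps are induced by inclusions, so both are equivariant.
\end{proof}

\subsection{The critical points as a \texorpdfstring{$G$}{G}-set}

\begin{lemma}
\label{lem:critical}
For all but finitely many $s\in\CC$, the critical points of $f_s$ in $\CC^K$ are non-degenerate and form a $G$-set isomorphic to $\Omega$.
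\end{lemma}

\begin{proof}
Let $L$ be the least common multiple of the $D_a$, and put $w_a=L/D_a$. Let $\PP$ be the complex weighted projective space whose coordinates $X_0,X_1,\ldots,X_K$ have degrees $1,w_1,\ldots,w_K$. It is a projective variety containing $\CC^K$ as the open set $X_0\neq0$ \cite{Dolgachev}, and is ordinary projective space when the $D_a$ are equal. In this grading $\partial P/\partial X_a$ has degree at most $L-w_a$. Let $P_a$ be its homogenization in degree $L-w_a$. The equations of the critical points become
\[
X_a^{D_a-1}-X_0^{L-w_a}+sP_a=0,\qquad 1\le a\le K,
\]
and define a Zariski closed set $\Gamma\subset\CC\times\PP$, where $s$ is the coordinate on $\CC$.

The points of $\Gamma$ which lie on $X_0=0$ or are degenerate critical points form a Zariski closed subset. Its image $\Sigma\subset\CC$ is Zariski closed, because $\PP$ is projective. For $s=0$ the equations have no solution in $\PP$ with $X_0=0$. The fiber is therefore $\Omega$, and at $\omega\in\Omega$ the Hessian is diagonal with non-zero entries $(D_a-1)\omega_a^{D_a-2}$. Thus $0\notin\Sigma$, and $\Sigma$ is finite.

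Over $\CC\setminus\Sigma$ the projection $\Gamma\to\CC$ is proper, and it is a local homeomorphism by the implicit function theorem. So it is a finite covering, on which $G$ acts by deck transformations. The base is path connected. Lifting a path from $0$ to $s$ gives an equivariant bijection from $\Omega$ to the fiber over $s$.
\end{proof}

\subsection{Morse theory with a group action}

\begin{lemma}
\label{lem:morse}
Let $f:\RR^K\to\RR$ be a smooth $G$-invariant function with compact sublevel sets $S_c=\{f\le c\}$. Suppose that its critical points are non-degenerate and form a finite set $C$. Then there are characters $\chi_x:G_x\to\{\pm1\}$ such that, for every $c$,
\[
\HH_*(S_c)\le\bigoplus_{x\in C/G}\Ind_{G_x}^G\chi_x .
\]
\end{lemma}

\begin{proof}
We use the basic fact of ordinary Morse theory (see \cite[\S 3]{Milnor63} and \cite[Chapter I, \S\S 3--4]{Chang}). If $u<v$ and the open interval $(u,v)$ contains no critical value, then the inclusions induce an isomorphism
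\[
\HH_*(S_v,S_u)\cong\bigoplus_{x\in C,\ f(x)=v}\HH_*(S_v,S_v\setminus\{x\}),
\]
and each summand is one-dimensional. Being induced by inclusions, the isomorphism is equivariant. The group permutes the summands as it permutes the points $x$, and $G_x$ acts on the rational line at $x$ by a character $\chi_x$ with values $\pm1$. So the orbit of $x$ contributes $\Ind_{G_x}^G\chi_x$. Now filter $S_c$ by the sublevel sets at the critical values below $c$, starting from the empty set, and use the exact sequences of the successive pairs.
\end{proof}

\subsection{Representations of symmetric groups}

\begin{lemma}
\label{lem:pieri}
Let $k=\lambda_1+\cdots+\lambda_j$ with all $\lambda_t\ge1$, and let $\chi$ be a one-dimensional character of $H=\Sym_{\lambda_1}\times\cdots\times\Sym_{\lambda_j}$. The multiplicity of $\mathbb S^\mu$ in $\Ind_H^{\Sym_k}\chi$ is at most $k^{j(j-1)}$, and is zero if $\rank(\mu)>j$.
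\end{lemma}

\begin{proof}
On each factor of $H$, the character $\chi$ is trivial or is the sign. By Pieri's rule \cite[Chapter I, \S\S 5 and 7]{Macdonald}, the multiplicity is the number of chains of Young diagrams $\emptyset=\nu_0\subset\nu_1\subset\cdots\subset\nu_j=\mu$ of the following kind. Step $t$ adds $\lambda_t$ boxes, which lie in distinct columns if $\chi$ is trivial on the $t$-th factor, and in distinct rows otherwise.

A step that added two diagonal boxes would add a whole $2\times2$ square, which is not allowed. Hence $\rank(\nu_t)\le t$, and in particular $\rank(\mu)\le j$. It also follows that $\nu_t$ is determined by the lengths of its first $t$ rows and first $t$ columns. For $t<j$ these lengths lie in $\{0,\ldots,k-1\}$, so there are at most $\prod_{t=1}^{j-1}k^{2t}=k^{j(j-1)}$ chains.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{The structural result}

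\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Rational representations of a finite group are self-dual, so $\HH^*(V,\F)\cong\HH_*(V)\otimes_\Q\F$ as $G$-modules. It thus suffices to bound $\HH_*(V)$, and by Lemma~\ref{lem:transfer} we may assume that $\R=\RR$. Choose a large real $s$ for which Lemmas~\ref{lem:sublevel} and~\ref{lem:critical} both apply. The real critical points of $f_s$ are non-degenerate, and they form a $G$-set isomorphic to a union of orbits of $\Omega$. Apply Lemma~\ref{lem:morse} to $f_s$, and choose $\chi_\omega$ arbitrarily on the remaining orbits.
\end{proof}

We now specialize to $G=\Sym_\kk$. Put
\begin{equation}
\label{eqn:B}
B(k,N)=\sum_{j=1}^{\min(k,N)}\binom Nj\binom{k-1}{j-1}k^{j(j-1)}\le 2^Nk^{N^2}.
\end{equation}
The inequality holds because $\binom{k-1}{j-1}\le k^{j}$.

\begin{proposition}
\label{prop:count}
Suppose that $P$ is admissible for $G=\Sym_\kk$ when all variables of the block $\X^{(i)}$ have the same weight $1/D_i$. Put $V=\ZZ(P,\R^K)$ and $N_i=(D_i-1)^{m_i}$. If $m_{\bmu}(V,\F)>0$, then
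\[
\rank(\mu^{(i)})\le\min(k_i,N_i)\ \text{ for all }i,\qquad m_{\bmu}(V,\F)\le\prod_{i=1}^\ell B(k_i,N_i).
\]
\end{proposition}

\begin{proof}
For one block, $\Omega$ is the set of words of length $k$ in an alphabet of $N$ letters. The words using exactly $j$ letters form $\binom Nj\binom{k-1}{j-1}$ orbits, and their stabilizers are conjugate to groups $H$ with $j$ factors as in Lemma~\ref{lem:pieri}. That lemma and Theorem~\ref{thm:structure} give both claims. For several blocks, the orbits, the stabilizers, their characters and the induced modules are all products over the blocks, so the bounds multiply.
\end{proof}

\begin{remark}
\label{rem:sharper}
A non-constant non-negative symmetric polynomial has even total degree $d$, so we can take all $D_i=d$. With $N_i=(d-1)^{m_i}$, this gives $\rank(\mu^{(i)})\le N_i$ and $m_{\bmu}(V,\F)\le\prod_i2^{N_i}k_i^{N_i^2}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
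\label{subsec:proof-main}

\begin{proof}
The second inequality in \eqref{eqn:main} follows from $\binom{k_i-1}{j-1}\le k_i^{j}$ by summing a geometric series. If $e=d$, the remaining claims follow at once from Proposition~\ref{prop:count}, applied to $\sum_{F\in\mathcal P}F^2$ with all $D_i=2d$. Indeed, then $N_i\le n_i$ and $\binom{N_i}{j}\le(2d)^{m_ij}$.

For general $e$ we first add some variables. The power sums of the $i$-th block are
\[
p_{i,\alpha}=\sum_{r=1}^{k_i}\prod_{a=1}^{m_i}\bigl(X^{(i)}_{r,a}\bigr)^{\alpha_a},\qquad 0\ne\alpha\in\mathbb Z_{\ge0}^{m_i}.
\]
In characteristic $0$ they generate the invariants of that block \cite{Dalbec}, so each $F\in\mathcal P$ is a linear combination of products of power sums. By homogeneity we may keep only the products of degree at most $d$ in each block and of total degree at most $e$. These involve only the $p_{i,\alpha}$ with $|\alpha|\le d$, of which block $i$ has at most $(d+1)^{m_i}\le n_i$.

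Call block $i$ \emph{large} if $k_i>n_i$, and \emph{small} otherwise. In the expression for $F$, replace each power sum $p_{i,\alpha}$ of a large block by a new variable $U_{i,\alpha}$, regarded as a $1\times1$ block. The result is a symmetric polynomial $Q_F$ of total degree at most $e$, in which the variables of the large blocks do not appear. Put
\[
P=\sum_{F\in\mathcal P}Q_F^2+\sum_{i\text{ large}}\ \sum_{1\le|\alpha|\le d}(U_{i,\alpha}-p_{i,\alpha})^2 .
\]
The zero set of $P$ is the graph of an invariant polynomial map on $V$, so it is equivariantly isomorphic to $V$. Give the variables of the large blocks weight $1/(2d)$, and all other variables weight $1/(2e)$. Then every $Q_F$ and every $U_{i,\alpha}-p_{i,\alpha}$ has weight at most $1/2$. Hence $P$ is admissible, and Proposition~\ref{prop:count} applies. We read off its bounds block by block.

For a small block, the rank is at most $k_i\le n_i$. Its factor $B(k_i,(2e-1)^{m_i})$ is bounded term by term by the $i$-th sum in \eqref{eqn:main}.

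For a large block, the rank is at most $N_i=(2d-1)^{m_i}\le n_i$. Each of its new variables contributes a factor $B(1,2e-1)=2e-1$. By \eqref{eqn:B}, the block and its new variables together contribute at most
\[
(2e)^{n_i}B(k_i,N_i)\le(4e)^{n_i}k_i^{n_i^2}.
\]
Since $k_i>n_i$, this is at most the term $j=n_i$ of the $i$-th sum in \eqref{eqn:main}.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

The bounds on ranks and on multiplicities both come from comparing a symmetric variety with a grid. The comparison leaves two questions open.

\subsection{The largest rank}
Consider non-negative symmetric polynomials of even degree $d$ in one $k\times m$ block, with $k$ large. By Young's rule, Example~\ref{eg:grid} with $n=d/2$ produces a Specht module of rank $(d/2)^m$. By Remark~\ref{rem:sharper}, the rank never exceeds $(d-1)^m$. What is the true maximum?

\subsection{The cohomological degree}
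The path in Lemma~\ref{lem:critical} runs through complex values of $s$, so it keeps no record of Morse indices. For this reason Theorem~\ref{thm:structure} does not say in which degree a given module occurs. Can the degree-by-degree restrictions of \cite{BR-van} be recovered from the Hessians of $f_s$, and extended in this way to blocks with $m>1$?

\end{document}
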